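\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vphi}{\varphi}
\newcommand{\e}{\varepsilon}

\title[Interpolation of semi-group BMO spaces]{Sharp interpolation of semi-group BMO spaces without symmetry or dilations}
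\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a state preserving Markov semi-group on a $\sigma$-finite von Neumann algebra $(\cM,\vphi)$ that commutes with the modular group. We prove that $[\BMO(\cM,\Phi),L_p^\circ(\cM)]_{1/q}=L_{pq}^\circ(\cM)$. Neither a Markov dilation nor symmetry is assumed. The equivalence constant is of order $(pq)^{1-1/q}$, which is optimal in both parameters. The proof rests on a John--Nirenberg inequality that we derive from an obstacle problem. As an application, the generator of $\Phi$ has a bounded $H^\infty$-calculus on $L_p(\cM)$.
\end{abstract}

\maketitle

\section{Introduction}

Many operators of harmonic analysis are unbounded on $L_\infty$ but do map $L_\infty$ into the space BMO of functions of bounded mean oscillation. Such an end-point estimate is useful because BMO may replace $L_\infty$ in complex interpolation \cite{FS72}. Together with an $L_2$-bound it then gives $L_p$-bounds, often of the correct order in $p$.

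On a von Neumann algebra one averages with a Markov semi-group $\Phi=(\Phi_t)_{t\ge0}$ instead of over cubes. Following Mei \cite{Mei08} and Junge--Mei \cite{JM12} one sets
\[
\|x\|_{\BMO^c}=\sup_{t\geq 0}\|\Phi_t(|x-\Phi_t(x)|^2)\|_\infty^{1/2},\qquad
\|x\|_{\BMO}=\max\{\|x\|_{\BMO^c},\|x^*\|_{\BMO^c}\}.
\]
Junge and Mei proved the interpolation theorem for trace symmetric semi-groups that have a Markov dilation. The dilation produces martingales, to which the theory of \cite{Mus03} applies. Caspers \cite{Cas19} passed to $\sigma$-finite algebras, and Caspers and Vos \cite[Theorem 1.3]{CV20} treated the full BMO space, which contains unbounded elements. They showed that
\begin{equation}\label{Eqn=Known}
[\BMO(\cM,\Phi),L_p^\circ(\cM)]_{1/q}\approx L_{pq}^\circ(\cM),\qquad 1\le p<\infty,\ 1<q<\infty,
\end{equation}
with constant $O(pq)$, provided that $\Phi$ is GNS-symmetric and $\vphi$-modular and admits a $\vphi$-modular standard Markov dilation.

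The theorem is still applied under a dilation hypothesis, see for instance \cite[Theorem 3.5]{XZ26}. For trace symmetric semi-groups on finite algebras, dilations were announced by Junge, Ricard and Shlyakhtenko \cite{JRS10} and constructed by Dabrowski \cite{Dab10}. Without symmetry the hypothesis is a real obstruction. Haagerup and Musat \cite[Section 3]{HM11} found a trace preserving Markov semi-group on $M_4(\mathbb C)$ that is not factorizable. Neither it nor its tensor product with any other Markov semi-group has a modular Markov dilation.

\vspace{0.3cm}

Our main result removes both the dilation and the symmetry, and determines the order of the constant. The terminology is fixed in Section \ref{Sect=Prelim}.

\begin{thm}\label{Thm=Main}
Let $\Phi$ be any $\vphi$-modular Markov semi-group on $(\cM,\vphi)$. For $1\le p<\infty$ and $1<q<\infty$ the space $X_{p,q}=[\BMO(\cM,\Phi),L_p^\circ(\cM)]_{1/q}$ equals $L_{pq}^\circ(\cM)$, and
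\[
\tfrac12\|x\|_{X_{p,q}}\le\|x\|_{pq}\le C\,(pq)^{1-1/q}\,\|x\|_{X_{p,q}},
\]
where $C$ is an absolute constant. The factor $(pq)^{1-1/q}$ is optimal up to an absolute constant, for all $p$ and $q$, already for the Poisson semi-group on the circle.
\end{thm}

The constant improves on $O(pq)$ by a factor of order $p^{1/q}$, also when a dilation exists. Modularity is automatic if $\vphi$ is a trace. It is also automatic under GNS-symmetry, which in \cite{CV20} is part of the definition of a Markov semi-group. So in that setting no hypothesis remains.

\begin{cor}\label{Cor=GNS}
Theorem \ref{Thm=Main} holds for every GNS-symmetric Markov semi-group on a $\sigma$-finite von Neumann algebra.
\end{cor}

We do not settle the case of non-modular semi-groups, which lies outside the framework of \cite{CV20}; see Remark \ref{Rem=Open}.

The proof uses no martingales. Its core is the following John--Nirenberg inequality on a finite von Neumann algebra (Theorem \ref{Thm=JN}). There is an absolute constant $K'$ such that for self-adjoint $x\in\BMO$ and $\lambda\ge0$,
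\begin{equation}\label{Eqn=IntroJN}
\tau\big(1_{(\lambda+K'\|x\|_{\BMO},\infty)}(x)\big)\le\tfrac14\,\tau\big(1_{(\lambda,\infty)}(x)\big).
\end{equation}
On Euclidean cubes, inequalities of this type and their use in interpolation are due to Bennett, DeVore and Sharpley \cite{BDS81}. We replace the usual stopping time by an obstacle problem for a fractional power of the generator. The use of a fractional obstacle problem in place of the Calder\'on--Zygmund decomposition is due to Ouyang, Spector and Stockdale \cite{OSS26}, who proved a weak type $(1,1)$ estimate for Riesz transforms in this way. See \cite{CJLL26} for self-adjoint sub-Markovian generators. For BMO one cannot discard an exceptional set, and the main new step is to estimate the pairing of the whole `bad part' with a BMO element (Proposition \ref{Prop=Atom}).

As an application we obtain spectral multipliers. Write $\Sigma_\omega=\{z\neq0:|\arg z|<\omega\}$.

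\begin{thm}\label{Thm=Calculus}
Let $\Phi$ be a $\vphi$-modular Markov semi-group, let $1<p<\infty$, and let $-A$ be its generator on $L_p(\cM)$. For $\pi/2<\omega<\pi$, the operator $A$ has a bounded $H^\infty(\Sigma_\omega)$-calculus with bound $C_\omega\max\{p,p'\}$, where $C_\omega$ depends only on $\omega$.
\end{thm}

Bounded $H^\infty$-calculus was known in the presence of a dilation, see \cite{JLMX06}, \cite{JM12} and, for all factorizable semi-groups, \cite{Arh19}.

\vspace{0.3cm}

\noindent\textit{Structure of the paper.} Section \ref{Sect=Prelim} contains the definitions. In Section \ref{Sect=JN} we prove the John--Nirenberg inequality. Section \ref{Sect=Interpolation} contains the proof of Theorem \ref{Thm=Main}, first for finite algebras and then in general. Theorem \ref{Thm=Calculus} is proved in Section \ref{Sect=Calculus}.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
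The letter $C$ denotes an absolute constant that may change from line to line, and $p'$ is the conjugate exponent of $p$. For an operator $x$ we write $\re x=\frac12(x+x^*)$ and $\im x=\frac1{2i}(x-x^*)$. For the complex interpolation method we refer to \cite{BL76}.

\subsection{$L_p$-spaces}
Let $\cM$ be a von Neumann algebra with a faithful normal state $\vphi$. Let $L_p(\cM)$ be its Haagerup $L_p$-space \cite{Ter81} and $D\in L_1(\cM)$ the density of $\vphi$. For the purpose of interpolation $L_p(\cM)$ is embedded in $L_1(\cM)$ by
\[
\kappa_p(\xi)=D^{1/2p'}\xi D^{1/2p'},\qquad 1\le p\le\infty.
\]
Then $[\cM,L_p(\cM)]_{1/q}=L_{pq}(\cM)$ isometrically \cite{Kos84}.

\subsection{Markov semi-groups}
\begin{defi}
A \emph{Markov semi-group} on $(\cM,\vphi)$ is a semi-group $(\Phi_t)_{t\ge0}$ of normal unital completely positive maps, with $\Phi_0=\mathrm{id}$ and $\vphi\circ\Phi_t=\vphi$, such that $t\mapsto\Phi_t(x)$ is $\sigma$-weakly continuous for all $x\in\cM$. It is \emph{$\vphi$-modular} if it commutes with the modular group $\sigma^\vphi$. It is \emph{GNS-symmetric} if $\vphi(\Phi_t(x)y)=\vphi(x\Phi_t(y))$ for all $x,y\in\cM$.
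\end{defi}

\begin{rem}\label{Rem=GNS}
It is well known that GNS-symmetry implies modularity. Indeed, let $T$ be the self-adjoint contraction induced by $\Phi_t$ on the GNS space and let $S$ be the Tomita operator. Then $TS\subseteq ST$, hence $TS^*\subseteq S^*T$, and so $T$ commutes with the modular operator $S^*S$. Thus Corollary \ref{Cor=GNS} follows from Theorem \ref{Thm=Main}.
\end{rem}

From now on $\Phi$ is $\vphi$-modular. By \cite[Theorem 5.1, Proposition 5.5]{HJX10} the formula
\[
\Phi_t(D^{\beta/p}xD^{(1-\beta)/p})=D^{\beta/p}\Phi_t(x)D^{(1-\beta)/p},\qquad x\in\cM,
\]
defines positive contractions on $L_p(\cM)$ that do not depend on $\beta\in[0,1]$. They preserve $\Tr$ if $p=1$ and form a $C_0$-semi-group if $p<\infty$. State preserving conditional expectations extend in the same way. We use one symbol for all these extensions.

By the mean ergodic theorem the averages $\frac1t\int_0^t\Phi_s\,ds$ converge strongly on $L_p(\cM)$, $p<\infty$, to the conditional expectation $P$ onto the fixed point algebra. We put
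\[
L_p^\circ(\cM)=\{\xi\in L_p(\cM):P\xi=0\}.
\]
In the GNS-symmetric case $\Phi_t\to P$ strongly as $t\to\infty$, so this agrees with \cite{CV20}.

\subsection{BMO spaces}
For $\xi\in L_2^\circ(\cM)$ let $\|\xi\|_{\BMO^c}$ be the least $c\in[0,\infty]$ such that
\[
\Phi_t(|\xi-\Phi_t\xi|^2)\le c^2D\quad\text{in }L_1(\cM),\text{ for all }t\ge0.
\]
The space $\BMO(\cM,\Phi)$ consists of all $x\in L_1^\circ(\cM)$ of the form $x=D^{1/2}x_c=x_rD^{1/2}$, with $x_c,x_r\in L_2^\circ(\cM)$ and
\[
\|x\|_{\BMO}:=\max\{\|x_c\|_{\BMO^c},\|x_r^*\|_{\BMO^c}\}<\infty.
\]
This is the definition of \cite[Section 4.1]{CV20}, because $0\le\rho\le c^2D$ if and only if $\rho=D^{1/2}yD^{1/2}$ with $0\le y\le c^2$. Completeness is derived there from preduals of the row and column spaces. The following argument needs no symmetry and gives an abstract predual of $\BMO$ itself.

\begin{prop}\label{Prop=Banach}
$\BMO(\cM,\Phi)$ is isometrically a dual Banach space, and it is contractively contained in $L_1^\circ(\cM)$.
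\end{prop}
\begin{proof}
We have
\[
\|\xi\|_{\BMO^c}=\sup\big\{\Tr\big(a\,\Phi_t(|\xi-\Phi_t\xi|^2)\big)^{1/2}:t\ge0,\ a\in\cM^+,\ \vphi(a)\le1\big\},
\]
a supremum of continuous seminorms on $L_2(\cM)$. Taking $a=1$ gives $\|\xi-\Phi_t\xi\|_2\le\|\xi\|_{\BMO^c}$, and averaging in $t$ gives $\|\xi\|_2\le\|\xi\|_{\BMO^c}$. So $\|x\|_1\le\|x\|_{\BMO}$, and $x\mapsto(x_c,x_r)$ identifies the unit ball of $\BMO$ with a bounded closed convex subset of $L_2\oplus L_2$. This set is weakly compact. By the Dixmier--Ng theorem \cite{Ng71}, a normed space whose closed unit ball is compact for a Hausdorff locally convex topology is isometrically a dual space.
\end{proof}

\section{A John--Nirenberg inequality}\label{Sect=JN}

In this section $\Phi$ is a Markov semi-group on a von Neumann algebra $\cN$ with a faithful normal \emph{tracial} state $\tau$. We use the tracial spaces $L_p=L_p(\cN,\tau)$, so that $D=1$, and write $L_2^{\sa}$ for the self-adjoint part of $L_2$.

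A \emph{Markov operator} is a normal unital positive $\tau$-preserving map $S$ on $\cN$. It is contractive on every $L_p$, and its adjoint $S^*$ is again a Markov operator. We frequently use Kadison's inequality $S(y)^2\le S(y^2)$ for $y\in L_2^{\sa}$.

\subsection{The resolvent BMO-norm}
Let $-A$ be the generator of $\Phi$ on $L_2$. Then $L_2^\circ=(\ker A)^\perp$ is the closure of the range of $A$. For $t>0$ set
\[
R_t=(1+tA)^{-1}=\int_0^\infty e^{-s}\Phi_{st}\,ds,\qquad Q_t=1-R_t=tAR_t.
\]
Each $R_t$ is a Markov operator, and
\begin{equation}\label{Eqn=Resolvent}
(v-t)R_vR_t=vR_v-tR_t,\qquad Q_tR_v=\tfrac tvR_tQ_v,\qquad t\tfrac{d}{dt}R_t=-R_tQ_t.
\end{equation}
Put $|y|_{\sym}^2=\frac12(y^*y+yy^*)=(\re y)^2+(\im y)^2$. For $v>0$ and $a\in\cN^+$ with $\tau(a)=1$,
\[
[y]_{v,a}=\tau\big(aR_v(|y|_{\sym}^2)\big)^{1/2}
\]
is a continuous Hilbertian seminorm on $L_2$, and $[y]_{v,a}\le\|y\|_\infty$. We define
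\[
\|x\|_*=\sup_{v,a}\,[Q_vx]_{v,a}=\sup_{v>0}\|R_v(|Q_vx|^2_{\sym})\|_\infty^{1/2},\qquad
\cB=\{x\in L_2^\circ:\|x\|_*\le1\}.
\]
For $x\in L_2^\circ$ we have $\|x\|_2=\lim_{v\to\infty}\|Q_vx\|_2\le\|x\|_*$. So $\cB$ is absolutely convex and weakly compact in $L_2$, hence closed in $L_1$. It is stable under $\re$ and $\im$.

The next lemma follows the comparison of heat and Poisson BMO-norms in \cite[Section 2]{JM12}.

\begin{lem}\label{Lem=Compare}
We have $\|x\|_*\le C\|x\|_{\BMO}$.
\end{lem}
\begin{proof}
By considering $\re x$ and $\im x$ we may assume that $x=x^*$ and $\|x\|_{\BMO}\le1$. For $u\le v$ we have
\[
(\Phi_vx-\Phi_{v+u}x)^2\le\Phi_v((x-\Phi_ux)^2)=\Phi_{v-u}\Phi_u((x-\Phi_ux)^2)\le1.
\]
By telescoping, $\|\Phi_vx-\Phi_ux\|_\infty\le1+\log_2(u/v)$ for $u>v$. Hence for all $u,v>0$,
\[
\Phi_v((x-\Phi_ux)^2)\le2+2(1+\log_2^+(u/v))^2.
\]
By convexity of the square,
\[
R_t((Q_tx)^2)\le\int_0^\infty\!\!\int_0^\infty e^{-s-s'}\,\Phi_{s't}((x-\Phi_{st}x)^2)\,ds\,ds'\le C.\qedhere
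\]
\end{proof}

For self-adjoint $x\in L_1$ write $N_x(\lambda)=\tau(1_{(\lambda,\infty)}(x))$. The aim of this section is the following theorem, which implies \eqref{Eqn=IntroJN} by Lemma \ref{Lem=Compare}.

\begin{thm}\label{Thm=JN}
There is an absolute constant $K$ such that $N_x(\lambda+K)\le\frac14N_x(\lambda)$ for all self-adjoint $x\in\cB$ and all $\lambda\ge0$.
\end{thm}

It will be deduced from an $L_2$-version.

\begin{prop}\label{Prop=L2JN}
There is an absolute constant $C_0$ such that for all self-adjoint $x\in\cB$ and $0\le\lambda<\lambda'$,
\[
\|(x-\lambda')_+\|_2\le\frac{C_0}{\lambda'-\lambda}\|(x-\lambda)_+\|_2.
\]
\end{prop}

\begin{lem}\label{Lem=Bounded}
It suffices to prove Proposition \ref{Prop=L2JN} when $A$ is bounded on $L_2$.
\end{lem}
\begin{proof}
The operator $A_\delta=\delta^{-1}(1-R_\delta)$ is bounded, has the same kernel as $A$, and $-A_\delta$ generates a Markov semi-group. Its resolvents $R^\delta_t=(1+tA_\delta)^{-1}$ satisfy $R_t^\delta R_\delta=R_{t+\delta}$ and $1-R_t^\delta=\frac t{t+\delta}Q_{t+\delta}$. So for self-adjoint $x\in\cB$,
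\[
R_t^\delta\big(((1-R_t^\delta)R_\delta x)^2\big)\le R_t^\delta\big((R_\delta Q_{t+\delta}x)^2\big)\le R_{t+\delta}\big((Q_{t+\delta}x)^2\big)\le1.
\]
Thus $R_\delta x$ lies in the ball $\cB$ associated with $A_\delta$. As $\delta\to0$ we have $R_\delta x\to x$ in $L_2$. The map $y\mapsto y_+$ is the metric projection of $L_2^{\sa}$ onto $L_2^+$, hence continuous, and the inequality passes to the limit.
\end{proof}

\noindent\textbf{Convention:} Until the end of the proof of Proposition \ref{Prop=L2JN}, $A$ is bounded on $L_2$ and $x\in\cB$ is self-adjoint. In particular $\|Q_t\|\le\min\{2,t\|A\|\}$ on $L_2$. No constant will depend on $\|A\|$.

\subsection{A Carleson estimate}
Put $b_t=R_tQ_tx$. Estimates like the next one are known for symmetric Poisson semi-groups \cite{Mei08}, \cite{JM12}.

\begin{lem}\label{Lem=Carleson}
For all $t,v>0$ we have $\|b_t\|_\infty\le1$ and $R_v\big(\int_0^vb_t^2\frac{dt}t\big)\le8$.
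\end{lem}
\begin{proof}
The first claim holds since $b_t^2\le R_t((Q_tx)^2)\le1$. For the second, fix $v$ and $a$ and write $[\,\cdot\,]=[\,\cdot\,]_{v,a}$. Let $t\le v/2$. By \eqref{Eqn=Resolvent} we have $R_vR_t\le\frac v{v-t}R_v$ on positive elements. Therefore
\[
[R_ty]^2\le(1+2t/v)[y]^2\le2[y]^2,\qquad y\in L_2^{\sa}.
\]
Set $u_t=R_tQ_vx$ and $u_0=Q_vx$. Then $[u_0]\le1$, $[u_t]^2\le2$ and $[R_tu_t]^2\le4$. Since $t\frac d{dt}u_t=-Q_tu_t$ and $R_tu_t=u_t-Q_tu_t$,
\[
-t\frac d{dt}[u_t]^2=[Q_tu_t]^2+[u_t]^2-[R_tu_t]^2\ge[Q_tu_t]^2-\frac{4t}v.
\]
Hence $\int_0^{v/2}[Q_tu_t]^2\frac{dt}t\le3$. Writing $x=Q_vx+R_vx$ and using \eqref{Eqn=Resolvent}, we find $b_t=Q_tu_t+\frac tvR_tu_t$. So $\int_0^{v/2}[b_t]^2\frac{dt}t\le6+1$. The interval $(v/2,v)$ contributes at most $\log2$. Now take the supremum over $a$.
\end{proof}

\subsection{Fractional powers and atoms}
Define, for $\xi\in L_2^{\sa}$,
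\[
B=\int_0^\infty t^{-1/4}Q_t\frac{dt}t,\qquad E_t(\xi)=\tau(\xi Q_t\xi),\qquad E(\xi)=\int_0^\infty t^{-1/2}E_t(\xi)\frac{dt}t.
\]
As $R_t^*$ is contractive on $L_2$, we have
\begin{equation}\label{Eqn=Vertical}
\|Q_t^*\xi\|_2^2\le2E_t(\xi).
\end{equation}
In particular $B$ is accretive. Balakrishnan's formula gives $B=\sqrt2\pi A^{1/4}$ and $E(\xi)=\pi\,\tau(\xi A^{1/2}\xi)$.

Kato's theorem \cite[Theorem 1.1]{Kat61} states that for a maximal accretive operator $A$ on a Hilbert space and $0\le\alpha<\frac12$ one has $\|A^\alpha\xi\|\le\tan\frac{\pi(1+2\alpha)}4\,\|A^{*\alpha}\xi\|$. It is our substitute for symmetry. It yields
\begin{equation}\label{Eqn=Kato}
E(\xi)=\pi\,\tau\big(A^{*1/4}(\xi)\,A^{1/4}(\xi)\big)\le C\|B^*\xi\|_2^2.
\end{equation}

We need a second formula for $B$. Let $I_k=\int_0^\infty t^{-1/4}Q_t^k\frac{dt}t$. Since $t\frac d{dt}Q_t=Q_t-Q_t^2$, integration by parts gives $k(I_k-I_{k+1})=\frac14I_k$. Thus $I_2-I_3=\frac3{32}I_1$, and so
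\begin{equation}\label{Eqn=Reproducing}
Bx=\frac{32}3\int_0^\infty t^{-1/4}Q_tb_t\frac{dt}t.
\end{equation}

\begin{lem}\label{Lem=Bilinear}
For self-adjoint $\xi\in\cN$ we have $|\tau(\xi^2Bx)|\le C\|\xi\|_2E(\xi)^{1/2}$.
\end{lem}
\begin{proof}
Fix $s>0$ and put $\eta_t=Q_t^*\xi$. By \eqref{Eqn=Vertical}, $\int_0^\infty t^{-1/2}\|\eta_t\|_2^2\frac{dt}t\le2E(\xi)$.

\vspace{0.2cm}
\noindent\textit{A square function estimate.} For $\zeta\in L_2$ let $G(\zeta)=(\int_0^s\|b_t\zeta\|_2^2\frac{dt}t)^{1/2}$. Let $0<v\le s$ and let $\eta\in\cN$ be self-adjoint. For $t\le v$ we use
\[
\|b_tR_v^*(\eta)\|_2^2\le\tau\big(b_t^2R_v^*(\eta^2)\big)=\tau\big(R_v(b_t^2)\eta^2\big),
\]
and for $t>v$ we use $\|b_t\|_\infty\le1$. Lemma \ref{Lem=Carleson} then gives
\[
G(R_v^*\eta)^2\le(8+\log(s/v))\|\eta\|_2^2.
\]
By \eqref{Eqn=Resolvent}, $\xi=R_s^*\xi+\int_0^sR_v^*\eta_v\frac{dv}v$. The Minkowski and Cauchy--Schwarz inequalities yield
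\begin{equation}\label{Eqn=G}
G(\xi)\le\sqrt8\,\|\xi\|_2+\int_0^s(8+\log(s/v))^{1/2}\|\eta_v\|_2\frac{dv}v\le C\big(\|\xi\|_2+s^{1/4}E(\xi)^{1/2}\big).
\end{equation}

\vspace{0.2cm}
\noindent\textit{The Leibniz rule.} We have $Q_t^*(\xi^2)=\xi\eta_t+\eta_t\xi-\Gamma_t$, where
\[
\Gamma_t=R_t^*(\xi^2)-(R_t^*\xi)^2+\eta_t^2\ge0,\qquad\tau(\Gamma_t)=2E_t(\xi).
\]
As $b_t$ is a self-adjoint contraction,
\[
|\tau(\xi^2Q_tb_t)|=|\tau(Q_t^*(\xi^2)b_t)|\le2\|\eta_t\|_2\|b_t\xi\|_2+2E_t(\xi).
\]
We insert this into \eqref{Eqn=Reproducing} for $t\le s$. For $t>s$ we use the trivial bound $|\tau(\xi^2Q_tb_t)|\le2\|\xi\|_2^2$. With \eqref{Eqn=G} this gives
\begin{align*}
|\tau(\xi^2Bx)|&\le C\big(E(\xi)^{1/2}G(\xi)+s^{1/4}E(\xi)+s^{-1/4}\|\xi\|_2^2\big)\\
&\le C\big(\|\xi\|_2E(\xi)^{1/2}+s^{1/4}E(\xi)+s^{-1/4}\|\xi\|_2^2\big).
\end{align*}
Take the infimum over $s$.
\end{proof}

The next proposition says that $B^*h$ acts on $\BMO$ like an atom attached to the support of $h$, although $B^*h$ is in general not supported there.

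\begin{prop}\label{Prop=Atom}
Let $h\in L_2^+$ have support projection $e$. Then
\[
|\tau(B^*(h)\,x)|\le C\,\tau(e)^{1/2}\|B^*h\|_2.
\]
\end{prop}
\begin{proof}
Fix a real function $\phi\in C_c^1((0,\infty))$ with $\int_0^\infty\phi(u)^2u^{-2}du=1$. For $s>0$ let $f_s(u)=s\phi(u/s)$, and let $\xi_s=f_s(h)\in\cN$. By functional calculus,
\begin{equation}\label{Eqn=Layers}
h=\int_0^\infty\xi_s^2\,\frac{ds}{s^2},\qquad\int_0^\infty\|\xi_s\|_2^2\,\frac{ds}{s^3}=\tau(e)\int_0^\infty\phi(u)^2\frac{du}u.
\end{equation}
The first integral converges in $L_2$ as an improper integral. For $u>0$ the number $\int_0^\infty f_s'(u)^2\frac{ds}s$ is finite and independent of $u$. So by Minkowski's inequality,
\begin{equation}\label{Eqn=Lipschitz}
\int_0^\infty(f_s(u)-f_s(u'))^2\frac{ds}s\le C(u-u')^2,\qquad u,u'\ge0.
\end{equation}

As is standard for Dirichlet forms (cf.\ \cite{DL92}), the positive bimeasure $(I,J)\mapsto\tau(1_I(h)R_t(1_J(h)))$ extends to a probability measure $\nu_t$ on $[0,\infty)^2$. Since $R_t$ is unital and trace preserving, both marginals of $\nu_t$ equal the distribution of $h$. Hence, for real Borel functions $f$ with $f(h)\in L_2$,
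\[
E_t(f(h))=\frac12\int(f(u)-f(u'))^2\,d\nu_t(u,u').
\]
By \eqref{Eqn=Lipschitz}, Tonelli's theorem and \eqref{Eqn=Kato},
\[
\int_0^\infty E(\xi_s)\frac{ds}s\le CE(h)\le C\|B^*h\|_2^2.
\]
Now \eqref{Eqn=Layers}, Lemma \ref{Lem=Bilinear} and the Cauchy--Schwarz inequality give
\[
|\tau(hBx)|\le C\int_0^\infty\|\xi_s\|_2E(\xi_s)^{1/2}\frac{ds}{s^2}\le C\tau(e)^{1/2}\|B^*h\|_2.\qedhere
\]
\end{proof}

\subsection{The obstacle problem}

\begin{lem}\label{Lem=Obstacle}
Let $\e>0$ and $g\in L_2^{\sa}$. There exist $h,z\in L_2^+$ with orthogonal supports such that
\[
y:=(B^*+\e)h=g+z.
\]
If $e$ is the support of $h$, then $\tau(yz)\le0$, $\tau(y)\ge0$ and $\tau(eg)\ge0$.
\end{lem}
\begin{proof}
Let $L=B^*+\e$. On $L_2^{\sa}$ we have $\|1-\gamma L\|^2\le1-2\gamma\e+\gamma^2\|L\|^2<1$ for small $\gamma>0$. So $h\mapsto(h-\gamma(Lh-g))_+$ is a strict contraction. Let $h$ be its fixed point and put $z=Lh-g$. Then $h$ and $\gamma z$ are the positive and negative parts of $h-\gamma z$, which proves the first assertion.

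Since $R_t^*h\ge0$ and $\tau(R_t^*h)=\tau(h)$, we have
\[
\tau(zQ_t^*h)=-\tau(zR_t^*h)\le0,\qquad\tau(Q_t^*h)=0,\qquad\tau(eQ_t^*h)=\tau(h)-\tau(eR_t^*h)\ge0.
\]
Integrating in $t$ gives $\tau(yz)\le0$, $\tau(y)\ge0$ and $\tau(ey)\ge0$. Finally $\tau(eg)=\tau(ey)$, because $ez=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop=L2JN}]
Apply Lemma \ref{Lem=Obstacle} to $g=x-\lambda'$. From $\tau(eg)\ge0$ we get
\[
(\lambda'-\lambda)\tau(e)\le\tau(e(x-\lambda))\le\tau(e)^{1/2}\|(x-\lambda)_+\|_2.
\]
Thus
\begin{equation}\label{Eqn=Support}
\tau(e)^{1/2}\le\frac{\|(x-\lambda)_+\|_2}{\lambda'-\lambda}.
\end{equation}
The other two inequalities of the lemma and $\lambda'\ge0$ give
\[
\|y\|_2^2=\tau(y(x-\lambda'+z))\le\tau(yx)=\tau(B^*(h)x)+\tau\big(y\cdot\e(B+\e)^{-1}x\big).
\]
By accretivity $\|B^*h\|_2\le\|y\|_2$. So Proposition \ref{Prop=Atom} shows that
\[
\|y\|_2\le C\tau(e)^{1/2}+\|\e(B+\e)^{-1}x\|_2.
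\]
Moreover $\|g_+\|_2\le\|g+z\|_2=\|y\|_2$, since $\|g_+\|_2$ is the distance from $g$ to $-L_2^+$. Together with \eqref{Eqn=Support} we obtain
\[
\|(x-\lambda')_+\|_2\le\frac C{\lambda'-\lambda}\|(x-\lambda)_+\|_2+\|\e(B+\e)^{-1}x\|_2.
\]
The contractions $\e(B+\e)^{-1}$ tend strongly to $0$ on the closure of the range of $B$ as $\e\to0$. This closure contains $L_2^\circ$, because $A$ is a multiple of $B^4$. So the last term vanishes in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=JN}]
We have $(x-\lambda)_+\le(x-\lambda-2C_0)_++2C_0\,1_{(\lambda,\infty)}(x)$. By Proposition \ref{Prop=L2JN},
\[
\|(x-\lambda)_+\|_2\le\tfrac12\|(x-\lambda)_+\|_2+2C_0N_x(\lambda)^{1/2}.
\]
Hence $\|(x-\lambda)_+\|_2^2\le16C_0^2N_x(\lambda)$. Chebyshev's inequality gives the theorem with $K=8C_0$.
\end{proof}

\section{Interpolation}\label{Sect=Interpolation}

Throughout this section $1\le p<\infty$, $1<q<\infty$ and $r=pq$.

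\subsection{Finite von Neumann algebras}
We keep the setting of Section \ref{Sect=JN}, with no boundedness assumption on $A$. For self-adjoint $a,b,c\in L_1$ with $a\le b+c$ we have
\begin{equation}\label{Eqn=Subadditive}
N_a(s+t)\le N_b(s)+N_c(t).
\end{equation}
Indeed, the projections $1_{(s+t,\infty)}(a)$, $1_{(-\infty,s]}(b)$ and $1_{(-\infty,t]}(c)$ have zero infimum.

\begin{prop}\label{Prop=Finite}
Let $F$ be a bounded continuous $L_1$-valued function on the strip $0\le\re z\le1$ that is analytic in the interior. Suppose that $F(it)\in\cB$ and $\|F(1+it)\|_p\le1$ for all $t\in\mathbb R$. Then
\[
\|F(1/q)\|_r\le Cr^{1-1/q}.
\]
\end{prop}
\begin{proof}
Let $x=\re F(1/q)$. It suffices to estimate $\|x_+\|_r$, since the hypotheses also hold for $-F$ and $\pm iF$.

Let $\pi_0$ and $\pi_1$ be the restrictions of the harmonic measure of the point $1/q$ to the two boundary lines. For $\mu>0$ the Poisson formula for $\mu^{1-qz}F(z)$ gives
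\[
x=x_\mu+\mu^{1-q}\int\re\big(\mu^{-iqt}F(1+it)\big)\,d\pi_1(t),\qquad x_\mu=\re\int\mu^{1-iqt}F(it)\,d\pi_0(t).
\]
Since $\cB$ is absolutely convex and closed in $L_1$, we have $x_\mu\in\mu\cB$.

If $Y=u|Y|$ is a polar decomposition, then $|Y|+|Y^*|-2\re Y=(1-u)|Y|(1-u)^*\ge0$. Therefore
\begin{equation}\label{Eqn=Order}
\pm(x-x_\mu)\le\mu^{1-q}w,\qquad w=\frac12\int\big(|F(1+it)|+|F(1+it)^*|\big)\,d\pi_1(t).
\end{equation}
Here $\|w\|_p\le1$, and $w$ does not depend on $\mu$.

Let $m=\lceil r\rceil+1$. Given $\lambda>0$, take $\mu=\lambda/(Km)$ and $v=\mu^{1-q}w$. Applying Theorem \ref{Thm=JN} $m$ times to $x_\mu/\mu$ gives $N_{x_\mu}(3\lambda)\le4^{-m}N_{x_\mu}(2\lambda)$. With \eqref{Eqn=Subadditive} and \eqref{Eqn=Order} we find
\begin{align*}
N_x(4\lambda)&\le N_{x_\mu}(3\lambda)+N_v(\lambda)\le4^{-m}N_{x_\mu}(2\lambda)+N_v(\lambda)\\
&\le4^{-m}N_x(\lambda)+2N_w\big((Km)^{1-q}\lambda^q\big).
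\end{align*}
Put $I(\Lambda)=\int_0^\Lambda r\lambda^{r-1}N_x(\lambda)\,d\lambda$, which is finite. Integrating the last inequality against $r\lambda^{r-1}d\lambda$ over $(0,\Lambda)$ gives
\[
4^{-r}I(\Lambda)\le4^{-r}I(4\Lambda)\le4^{-m}I(\Lambda)+2(Km)^{r-p}\|w\|_p^p.
\]
As $m\ge r+1$, the first term on the right can be absorbed. Letting $\Lambda\to\infty$ we conclude that
\[
\|x_+\|_r^r\le\tfrac83\,4^r(Km)^{r-p}.
\]
This proves the proposition, since $m\le3r$ and $(r-p)/r=1-1/q$.
\end{proof}

\subsection{$\sigma$-finite von Neumann algebras}\label{SubSect=Reduction}
As in \cite{Cas19} and \cite{CV20}, we pass to general $(\cM,\vphi)$ by Haagerup reduction. Let $\cR$ be the crossed product of $\cM$ by the restriction of $\sigma^\vphi$ to the dyadic rationals. Let $\cL\subseteq\cR$ be the abelian algebra generated by the group unitaries, $\cE:\cR\to\cM$ the canonical conditional expectation, and $\hat\vphi=\vphi\circ\cE$. We use the following facts from \cite[Sections 2--4]{HJX10}.
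\begin{enumerate}[(R1)]
\item There are von Neumann subalgebras $\cL\subseteq\cR_n\subseteq\cR$, $n\ge1$, with $\hat\vphi$-preserving conditional expectations $\cE_n$. Each $\cR_n$ has a faithful normal tracial state $\tau_n$, and $\hat\vphi=\tau_n(d_n\,\cdot\,)$ on $\cR_n$ for a positive invertible $d_n\in\cL$.
\item The spaces $L_s(\cM)$ and $L_s(\cR_n)$ are subspaces of $L_s(\cR)$, compatibly with the products, the order and the density $D$. For $1\le s<\infty$ we have $\cE_n\xi\to\xi$ in $L_s(\cR)$.
\item Each $\Phi_t$ has a unique extension to a normal unital completely positive $\cL$-bimodule map on $\cR$. It preserves $\hat\vphi$ and commutes with $\sigma^{\hat\vphi}$, $\cE$ and all $\cE_n$.
\end{enumerate}
The extensions, again denoted by $\Phi_t$, form a $\hat\vphi$-modular Markov semi-group. By the bimodule property it restricts to a Markov semi-group on $(\cR_n,\tau_n)$.

We identify $L_s(\cR_n)$ with the tracial space $L_s(\cR_n,\tau_n)$. Then $D$ becomes $d_n$. Since $d_n\in\cL$, the extension of $\Phi_t$ to $L_s(\cR_n)$ becomes the usual tracial one.

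\begin{proof}[Proof of the inequalities in Theorem \ref{Thm=Main}]
The map $1-P$ has norm at most $2$ from $\cM$ to $\BMO(\cM,\Phi)$ and from $L_p(\cM)$ to $L_p^\circ(\cM)$. By interpolation $L_r^\circ(\cM)\subseteq X_{p,q}$ with norm at most $2$.

Conversely, let $x\in X_{p,q}$ have norm less than $1$. Then $x=F(1/q)$ for a bounded continuous $L_1^\circ(\cM)$-valued function $F$ on the strip, analytic in the interior, such that $\|F(it)\|_{\BMO}\le1$ and $F(1+it)$ lies in the unit ball of $\kappa_p(L_p(\cM))$. By (R2) the same bounds hold over $\cR$.

They also hold for $F_n=\cE_nF$. This is clear for the $L_p$-bound. For the BMO-bound, note that $|\cE_n\eta|^2\le\cE_n(|\eta|^2)$ for $\eta\in L_2(\cR)$. For $\eta\in\cR D^{1/2}$ this is the Kadison--Schwarz inequality, and the general case follows by density. Hence
\[
\Phi_s(|\cE_n\xi-\Phi_s\cE_n\xi|^2)\le\cE_n\Phi_s(|\xi-\Phi_s\xi|^2)\le\|\xi\|_{\BMO^c}^2D.
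\]
Moreover $(\cE_ny)_c=\cE_n(y_c)$ and $(\cE_ny)_r=\cE_n(y_r)$ for $y\in\BMO(\cR,\Phi)$.

Now work in $(\cR_n,\tau_n)$, write $d=d_n$, and set
\[
H(z)=d^{(z/p-1)/2}F_n(z)\,d^{(z/p-1)/2}.
\]
This is a bounded continuous function with values in $L_1^\circ(\cR_n,\tau_n)$, analytic in the interior. It satisfies $\|H(1+it)\|_p\le1$.

Let $y=d^{-1/2}F_n(it)d^{-1/2}$. Then $F_n(it)_c=yd^{1/2}$ and $F_n(it)_r=d^{1/2}y$. By the bimodule property, the BMO-bound on $F_n(it)$ therefore says that $y$ has norm at most $1$ in the tracial BMO space of $(\cR_n,\tau_n)$. The same is true for $H(it)=uyu$, as $u=d^{it/2p}$ is a unitary in $\cL$.

Lemma \ref{Lem=Compare} and Proposition \ref{Prop=Finite} now give
\[
\|d^{-1/2r'}\cE_n(x)\,d^{-1/2r'}\|_r=\|H(1/q)\|_r\le Cr^{1-1/q}.
\]
So every $\cE_nx$ lies in the image under $\kappa_r$ of the ball of radius $Cr^{1-1/q}$ in $L_r(\cR)$. This image is weakly compact in $L_1(\cR)$, so by (R2) it contains $x$. Since $\cE x=x$ and $Px=0$, we conclude that $x\in L_r^\circ(\cM)$ and $\|x\|_r\le Cr^{1-1/q}$.
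\end{proof}

\subsection{Optimality of the constant}

\begin{proof}[Proof of the last assertion of Theorem \ref{Thm=Main}]
Let $\Phi$ be the Poisson semi-group on the circle, and let
\[
x(\vartheta)=\log|1-e^{i\vartheta}|=-\sum_{k\ge1}\frac{\cos k\vartheta}k,\qquad|\vartheta|\le\pi.
\]
With $\rho=e^{-t}$ we have
\[
\|x-\Phi_tx\|_2^2=\frac12\sum_{k\ge1}\frac{(1-\rho^k)^2}{k^2}\le\frac12\sum_{k\ge1}\min\{1-\rho,1/k\}^2\le1-\rho.
\]
The Poisson kernel is bounded by $2/(1-\rho)$, so $\|x\|_{\BMO}^2\le2$.

Next, $\log^+(1/|\vartheta|)\le|x(\vartheta)|\le1+\log^+(1/|\vartheta|)$. Hence $s/C\le\|x\|_s\le Cs$ for all $s\ge1$. It follows that
\[
\|x\|_{X_{p,q}}\le\|x\|_{\BMO}^{1-1/q}\|x\|_p^{1/q}\le Cp^{1/q},
\]
and therefore $\|x\|_{pq}/\|x\|_{X_{p,q}}\ge q\,p^{1-1/q}/C\ge(pq)^{1-1/q}/C$.
\end{proof}

\section{Consequences for spectral multipliers}\label{Sect=Calculus}

Fix angles $\pi/2<\omega'<\omega<\pi$, with $\omega'$ depending only on $\omega$. Let $H_0^\infty(\Sigma_\omega)$ be the space of bounded analytic functions on $\Sigma_\omega$ with power decay at $0$ and $\infty$. Theorem \ref{Thm=Calculus} asserts that
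\begin{equation}\label{Eqn=Calculus}
\|f(A):L_p\to L_p\|\le C_\omega\max\{p,p'\}\|f\|_\infty,\qquad f\in H_0^\infty(\Sigma_\omega).
\end{equation}

We use two standard facts, see \cite{Haa06}. Firstly, such an $f$ is the Laplace transform of a function $k\in L_1(0,\infty)$, and
\begin{equation}\label{Eqn=Laplace}
f(A)=\int_0^\infty k(t)\Phi_t\,dt,\qquad\|k\|_1\le C_\omega\int_{\partial\Sigma_{\omega'}}|f(z)|\,\frac{|dz|}{|z|}.
\end{equation}
Secondly, von Neumann's inequality states that $\|\int_0^\infty k(t)T_t\,dt\|\le\sup_{\re z>0}|f(z)|$ for every $C_0$-semi-group $(T_t)$ of contractions on a Hilbert space.

\begin{lem}\label{Lem=Endpoint}
In the setting of Section \ref{Sect=JN} we have $f(A)x\in L_2^\circ$ and $\|f(A)x\|_*\le C_\omega\|f\|_\infty\|x\|_\infty$ for all $x\in\cN$.
\end{lem}
\begin{proof}
The first claim holds because $\int k=f(0)=0$. Fix $v$ and $a$, and define
\[
g(z)=f\big(z+\tfrac1{2v}\big),\qquad m(z)=(f(z)-g(z))\frac{vz}{1+vz}.
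\]
Then $Q_vf(A)x=g(A)Q_vx+m(A)x$, where $g(A)=\int_0^\infty k(t)e^{-t/2v}\Phi_t\,dt$.

By Cauchy's estimates, $|m(z)|\le C_\omega\|f\|_\infty\min\{|vz|,|vz|^{-1}\}$ on $\partial\Sigma_{\omega'}$. So \eqref{Eqn=Laplace}, applied to $m$, gives $\|m(A)x\|_\infty\le C_\omega\|f\|_\infty\|x\|_\infty$.

Next, $R_v\Phi_t\le e^{t/v}R_v$ on positive elements. With Kadison's inequality this shows that $e^{-t/2v}\Phi_t$ is contractive for the Hilbertian seminorm $[\,\cdot\,]_{v,a}$. By von Neumann's inequality,
\[
[g(A)Q_vx]_{v,a}\le\|f\|_\infty[Q_vx]_{v,a}\le2\|f\|_\infty\|x\|_\infty.
\]
Add the two estimates and take the supremum over $v$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Calculus}]
First let $\vphi$ be a trace. The case $p=2$ of \eqref{Eqn=Calculus} is von Neumann's inequality. Let $p>2$, and let $x=u|x|$ be such that $\|x\|_p=1$ and $|x|$ has finite spectrum. Such elements are dense in the unit sphere of $L_p$. Put
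\[
F(z)=f(A)(u|x|^{pz/2}).
\]
Then $\|F(1+it)\|_2\le\|f\|_\infty$, and $F(it)\in C_\omega\|f\|_\infty\cB$ by Lemma \ref{Lem=Endpoint}. Proposition \ref{Prop=Finite}, with exponents $2$ and $p/2$, gives $\|f(A)x\|_p\le C_\omega p\|f\|_\infty$. The case $p<2$ follows by duality, as $(\Phi_t^*)_{t\geq 0}$ is also a Markov semi-group.

In general, let $\xi\in L_p(\cM)$ and use the notation of Section \ref{SubSect=Reduction}. By \eqref{Eqn=Laplace} and (R3) we have $\cE_nf(A)\xi=f(A)\cE_n\xi$. Apply the tracial case on $(\cR_n,\tau_n)$ and let $n\to\infty$.
\end{proof}

\begin{rem}
Only positivity of the maps $\Phi_t$ was used in the tracial arguments. So if $\vphi$ is a trace, then Theorems \ref{Thm=Main} and \ref{Thm=Calculus} hold for all $\sigma$-weakly continuous semi-groups of normal unital positive trace preserving maps.
\end{rem}

\begin{rem}\label{Rem=Open}
Modularity enters the definition of $\BMO$ and the extension of $\Phi$ to the crossed product in (R3). We do not know whether an analogue of \eqref{Eqn=Known} holds for state preserving semi-groups that do not commute with $\sigma^\vphi$, even for KMS-symmetric ones.
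\end{rem}

\end{document}
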